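\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\Cost}{\mathsf{C}}
\newcommand{\Def}{\mathsf{N}}

\title{Bi-Univalent Functions and the Brannan--Clunie Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A univalent function $f(z)=z+a_2z^2+\cdots$ on the unit disc is {\em bi-univalent\/} when its inverse also continues to a univalent function on the unit disc. Even the second coefficient of these functions is poorly understood. The Brannan--Clunie conjecture of 1980 asserts that $|a_2|\le\sqrt2$, while the best known estimate, due to Tan in 1984, is $|a_2|\le1.485$. This paper proves the conjecture.

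The proof is a length--area argument which uses the function and its inverse simultaneously. It turns each test function on the circle, called a {\em profile}, into a bound for $|a_2|$. A trigonometric polynomial with two terms already gives the conjecture. We then find the best profile, which is an elliptic integral, and obtain $|a_2|<1.386$. In particular $\sqrt2$, originally proposed as the supremum of $|a_2|$, is not the supremum.

We close with examples. Known ones show that the supremum exceeds $4/3$, so the new bound is within four percent of the true value.
\end{abstract}

\section{Introduction}\label{intro}

The theory of univalent functions begins with two theorems about a function $f(z)=z+a_2z^2+\cdots$ which is holomorphic and injective on the unit disc $\mathbb{D}$. Bieberbach's theorem bounds its second coefficient:
\begin{align*}
|a_2|\le2 \tag{\sf B}
\end{align*}
and Koebe's theorem provides a disc on which its inverse is defined:
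\begin{align*}
f(\mathbb{D})\supseteq\{w:|w|<1/4\}. \tag{\sf K}
\end{align*}
Both are sharp for the function $z/(1-z)^2$, whose inverse has a branch point at $-1/4$. It is natural to ask how much {\sf (B)} improves when the inverse is required to continue univalently to the whole of $\mathbb{D}$. Functions with this property are called bi-univalent. They form a class $\sigma$, and the subject of this paper is the constant
\[A_2=\sup_{f\in\sigma}|a_2|.\]

In 1967, M. Lewin \cite{lewin} applied the Grunsky inequalities to a function and to its inverse, and proved that $A_2\le1.51$. Two years later E. Netanyahu \cite{netanyahu} found the sharp bound $4/3$ for a natural subclass of $\sigma$. In the proceedings of the 1979 Durham conference, edited by D. A. Brannan and J. G. Clunie, Brannan proposed the value $A_2=\sqrt2$ (see \cite[p.~561]{brannanclunie} and \cite{kedzierawski}). The inequality
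\begin{align*}
|a_2|\le\sqrt2\qquad\text{for all }f\in\sigma \tag{\sf BC}
\end{align*}
has since become known as the Brannan--Clunie conjecture. D. Styer and D. J. Wright \cite{styerwright} showed in 1981 that Netanyahu's bound fails in the full class, and D. L. Tan \cite{tan} lowered Lewin's bound in 1984, so that
\[4/3<A_2\le1.485.\]
There is now a large literature on subclasses of $\sigma$, much of it following \cite{smg}, and {\sf (BC)} has been verified for some of them \cite{sskk}. For the full class, however, Tan's estimate is still recorded as the best known in the 2026 paper of M. Obradovi\'c, N. Tuneski and P. Zaprawa \cite{otz}.

Here we prove {\sf (BC)} (Theorem \ref{BCthm}), and then the stronger estimate (Theorem \ref{bestthm})
\[A_2<1.386.\]
Thus the conjectured inequality is true, while the conjectured value of the supremum is too large. We do not determine $A_2$ exactly.

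The difficulty with the Grunsky inequalities is that the coefficients of $f$ and of its inverse are related by polynomials of increasing degree. Our argument involves no coefficient beyond $a_2$. After a square root transformation, $f$ and its inverse become maps between two planes, each defined outside a disc. We choose one real function on each plane. Together the two functions form a map which covers the exterior of a rectangle, so the sum of their Dirichlet integrals is at least twice the area of that exterior. Both quantities are infinite, and $a_2$ appears when their finite parts are compared.

The tools are classical. The square root transformation is the one used to prove {\sf (B)} \cite[Chapter~2]{duren}. Reading a coefficient off the finite part of a divergent area belongs to the length--area method of H. Gr\"otzsch, O. Teichm\"uller and J. A. Jenkins \cite{jenkins}. The exterior of a rectangle also occurs as an extremal domain in V. N. Dubinin's work on initial coefficients \cite{dubinin}. What is particular to our problem is that the two maps are only known to be inverse to each other on one component of the set where they can be composed. We therefore divide the exterior of the rectangle into three parts, in such a way that no point of either plane is counted twice (Proposition \ref{Pprop}).

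\subsection{Conventions and Dirichlet Integrals}

We write $\Delta_\rho=\{W\in\mathbb{C}:|W|>\rho\}$, and $|E|$ for the area of a Borel set $E$. For a real, locally Lipschitz function $u$ we put
\[\Dir(u;E)=\iint_E|\nabla u|^2 .\]
Two standard facts will be used.
\begin{enumerate}[{\bf [D.1]}]
\item Conformal invariance: if $F$ is univalent on an open set containing $E$, then $\Dir(u\circ F;E)=\Dir(u;F(E))$.
\item Area inequality: if $\Psi$ is a complex valued, locally Lipschitz function on an open set containing $E$, and $\Psi(E)$ contains a Borel set $B$, then
\[\Dir(\Re\Psi;E)+\Dir(\Im\Psi;E)\ge2|B|.\]
\end{enumerate}
For the second, the area formula \cite[Section~3.3]{evansgariepy} bounds $|B|$ by the integral over $E$ of the absolute value of the Jacobian of $\Psi$, and this absolute value is at most $\frac12(|\nabla\Re\Psi|^2+|\nabla\Im\Psi|^2)$.

\section{Bi-Univalent Functions and the Square Root Transformation}\label{bisec}

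\subsection{Bi-Univalent Functions}

The argument is no harder when the function and its inverse live on discs of different radii, so we allow this from the start.

\begin{definition} Let $r,s>0$. A function $f(z)=z+a_2z^2+a_3z^3+\cdots$ is \textbf{bi-univalent with radii $r$ and $s$} if it is univalent for $|z|<r$, and there is a function $g$, univalent for $|w|<s$, such that $g(f(z))=z$ near $0$. We write $\sigma(r,s)$ for the class of these functions, so that $\sigma=\sigma(1,1)$.
\end{definition}

The function $g$ has the expansion $g(w)=w-a_2w^2+\cdots$. Each class $\sigma(r,s)$ is closed under the rotations $e^{-i\theta}f(e^{i\theta}z)$, so in estimating $|a_2|$ we may assume that $a_2\ge0$.

\subsection{Square Root Transformation}

The functions $f(z)/z$ and $g(w)/w$ have no zeros in their discs. They therefore have holomorphic square roots which take the value $1$ at the origin.

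\begin{definition} For $f\in\sigma(r,s)$, put $\alpha=r^{-1/2}$ and $\beta=s^{-1/2}$. The \textbf{square root transforms} of $f$ and $g$ are the maps $F:\Delta_\alpha\to\mathbb{C}$ and $G:\Delta_\beta\to\mathbb{C}$ defined by
\[F(Z)=Z\big(Z^2f(Z^{-2})\big)^{-1/2},\qquad G(W)=W\big(W^2g(W^{-2})\big)^{-1/2}.\]
Their \textbf{agreement set} is the Borel set
\[U=\{Z\in\Delta_\alpha: F(Z)\in\Delta_\beta\text{ and }G(F(Z))=Z\}.\]
\end{definition}

\begin{proposition}\label{Fprop} The square root transforms have the following properties:
\begin{enumerate}[{\bf [F.1]}]
\item $F$ and $G$ are univalent;
\item $F(Z)=Z-\dfrac{a_2}{2Z}+O(|Z|^{-3})$ and $G(W)=W+\dfrac{a_2}{2W}+O(|W|^{-3})$ at infinity;
\item $G(F(Z))=Z$ for large $|Z|$, and $F(G(W))=W$ for large $|W|$;
\item if $\Gamma\subset\Delta_\alpha$ is connected and unbounded, and $F(\Gamma)\subset\Delta_\beta$, then $\Gamma\subset U$.
\end{enumerate}
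\end{proposition}

\begin{proof} The maps $F$ and $G$ are odd, have no zeros, and satisfy $F(Z)^{-2}=f(Z^{-2})$ and $G(W)^{-2}=g(W^{-2})$.

\medskip\noindent
{\bf [F.1]}: If $F(Z)=F(Z')$, then $Z'=\pm Z$ because $f$ is injective. The minus sign would give $F(Z)=0$. The same argument applies to $G$.

\medskip\noindent
{\bf [F.2]}: This is the binomial expansion.

\medskip\noindent
{\bf [F.3]}: For large $|Z|$ we have $G(F(Z))^{-2}=g(f(Z^{-2}))=Z^{-2}$, and {\bf [F.2]} fixes the sign. The other identity is proved in the same way.

\medskip\noindent
{\bf [F.4]}: The function $G(F(Z))-Z$ is holomorphic on the open set $F^{-1}(\Delta_\beta)$. The component of this set which contains $\Gamma$ is unbounded. By {\bf [F.3]} and the identity theorem, the function vanishes on that component.
\end{proof}

We make no claim about $G\circ F$ on the remaining components of $F^{-1}(\Delta_\beta)$.

\section{Barriers}\label{barriersec}

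In this section we introduce the real functions which will be placed on the two planes. We first list the properties that the main argument needs. We then construct such functions from their values on a circle, which is the convenient form for calculations.

\subsection{Barriers and their Cost}

\begin{definition} Let $\rho>0$ and $c\ge0$. A \textbf{barrier} of radius $\rho$ and height $c$ is a function $u:\mathbb{C}\to\mathbb{R}$ such that:
\begin{enumerate}[{\bf [B.1]}]
\item Regularity: $u$ is locally Lipschitz;
\item Height: $|u(W)|\le c$ whenever $|W|\le\rho$;
\item Normalization: $u=\Im H$ on $\Delta_\rho$, where $H$ is holomorphic on $\Delta_\rho$ and, for some real number $h$,
\[H(W)=W+\frac hW+O(|W|^{-2})\qquad\text{as }W\to\infty.\]
\end{enumerate}
We call $h$ the \textbf{coefficient} of $u$. The \textbf{cost} of $u$ is
\[\Cost(u)=2h+\lim_{T\to\infty}\Big(\frac1\pi\,\Dir\big(u;\{|W|<T\}\big)-T^2\Big).\]
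\end{definition}

A barrier should be pictured as the coordinate $\Im W$, flattened over a disc. The purpose of {\bf [B.2]} is that any point where $|u|>c$ lies outside the disc, which is where $F$ or $G$ will be defined. The cost measures the energy spent on the flattening.

The limit in the definition exists. Indeed, if $H(W)=W+\sum_{n\ge1}b_nW^{-n}$ and $\rho<R<T$, then Parseval's identity gives
\begin{equation}\label{annulus}
\frac1\pi\,\Dir\big(u;\{R<|W|<T\}\big)=T^2-R^2+\sum_{n\ge1}n|b_n|^2\big(R^{-2n}-T^{-2n}\big).
\end{equation}

We shall also need the Dirichlet integral over slightly deformed discs. For a real trigonometric polynomial $\omega$, a constant $M$ and large $T$, put
\[\Omega_T(\omega,M)=\{Re^{i\theta}: R\ge0,\ R^2\le T^2-\omega(\theta)+M/T\}.\]

\begin{lemma}\label{truncation} Let $u$ be a barrier with coefficient $h$, and let $\langle\omega\rangle$ be the mean value of $\omega$. Then, as $T\to\infty$,
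\[\frac1\pi\,\Dir\big(u;\Omega_T(\omega,M)\big)=T^2+\Cost(u)-2h-\langle\omega\rangle+o(1).\]
The same formula holds when $u$ is replaced on the left by $Z\mapsto u(iZ)$.
\end{lemma}

\begin{proof} The area of $\Omega_T(\omega,M)$ is $\pi(T^2-\langle\omega\rangle+M/T)$. Its symmetric difference with the disc $|W|<T$ has bounded area, and on this difference $|\nabla u|^2=|H'|^2=1+O(T^{-2})$. Hence
\[\Dir\big(u;\Omega_T(\omega,M)\big)=\Dir\big(u;\{|W|<T\}\big)-\pi\langle\omega\rangle+o(1),\]
which gives the formula. A rotation of the plane replaces $\omega$ by a translate with the same mean value, and this gives the last statement.
\end{proof}

\subsection{Level Curves}

Above its height, a barrier has level curves which cross the whole plane without meeting the disc.

\begin{lemma}\label{level} Let $u$ be a barrier of radius $\rho$ and height $c$, and let $y$ be a real number with $|y|>c$. Then there is a continuous curve $\gamma:\mathbb{R}\to\Delta_\rho$ such that $u(\gamma(t))=y$ for all $t$, and $\gamma(t)=t+iy+o(1)$ as $t\to\pm\infty$.
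\end{lemma}

\begin{proof} We treat the case $y>c$, the other being symmetric. By {\bf [B.2]}, the open set $V=\{u>c\}$ lies in $\Delta_\rho$, and $H$ maps it into the half-plane $\Pi=\{\Im\xi>c\}$.

This map is proper. The preimage of a compact subset of $\Pi$ is bounded, since $H(W)\to\infty$ as $W\to\infty$. It is also closed in $\mathbb{C}$, since for some $\delta>0$ it is a closed subset of the closed set $\{u\ge c+\delta\}\subset V$. It follows that $H:V\to\Pi$ takes every value the same finite number of times, counted with multiplicity.

By {\bf [B.3]}, $H$ maps some $\Delta_R$ univalently onto a punctured neighbourhood of infinity, with inverse $\xi+O(1/|\xi|)$. As $u$ is bounded for $|W|\le R$, the value $i\lambda$ is taken exactly once when $\lambda>0$ is large. So $H:V\to\Pi$ is a conformal bijection, and its inverse is $\xi+O(1/|\xi|)$ for large $\xi\in\Pi$. Take $\gamma(t)=H^{-1}(t+iy)$.
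\end{proof}

\subsection{From Profiles to Barriers}

\begin{definition} Let $\Phi(W)=\sum_{n\ge1}p_nW^n$ be holomorphic on $\mathbb{D}$, with real coefficients and bounded derivative, so that it extends to a Lipschitz function on the closed disc. The function $p(t)=\Im\Phi(e^{it})$, whose Fourier series is $\sum p_n\sin nt$, is called a \textbf{profile}. Its \textbf{height} and its \textbf{defect} are
\[\|p\|=\max_t|p(t)|,\qquad\Def(p)=(1-p_1)^2+\sum_{n\ge2}np_n^2.\]
\end{definition}

The defect is finite because $\Phi'$ is bounded. Every real sine polynomial is a profile.

\begin{proposition}\label{profilebarrier} For every profile $p$ and every $\rho>0$, there is a barrier of radius $\rho$, height $\rho\|p\|$ and cost $2\rho^2\,\Def(p)$.
\end{proposition}

\begin{proof} Replacing a barrier $u$ of radius $1$ by $\rho\,u(W/\rho)$ multiplies the radius and height by $\rho$, and the cost by $\rho^2$. So we may take $\rho=1$. Define
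\[u(W)=\begin{cases}\Im\Phi(W)&\text{if }|W|\le1,\\[2pt] \Im\big(W+W^{-1}-\Phi(W^{-1})\big)&\text{if }|W|\ge1.\end{cases}\]
Both expressions are Lipschitz. Since $\Phi$ has real coefficients, both equal $p(t)$ at $W=e^{it}$. This gives {\bf [B.1]}. The maximum principle gives {\bf [B.2]} with $c=\|p\|$, and {\bf [B.3]} holds with $h=1-p_1$.

The Dirichlet integral of $u$ over $\mathbb{D}$ is $\pi\sum_{n\ge1}np_n^2$. Letting $R\to1$ in (\ref{annulus}), we obtain
\begin{align*}
\Cost(u)&=2(1-p_1)+\sum_{n\ge1}np_n^2-1+(1-p_1)^2+\sum_{n\ge2}np_n^2\\
&=2(1-p_1)^2+2\sum_{n\ge2}np_n^2. \qedhere
\end{align*}
\end{proof}

\section{The Length--Area Inequality}\label{mainsec}

We now combine the square root transforms with a pair of barriers. Fix $f\in\sigma(r,s)$ with $a_2\ge0$. Let $u_1$ and $u_2$ be barriers of radii $\alpha$ and $\beta$, with heights $c_1$ and $c_2$ and coefficients $h_1$ and $h_2$. We turn the first through a right angle and write
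\[v(Z)=u_1(iZ),\qquad u(W)=u_2(W).\]
Thus $v$ is close to $\Re Z$ and $u$ is close to $\Im W$ at infinity.

\subsection{The Three Regions}

The functions $v$ and $u$ can be paired either through $F$ or through $G$. This gives two locally Lipschitz maps
\begin{align*}
\Psi_1&:\Delta_\alpha\to\mathbb{C},&\Psi_1(Z)&=v(Z)+i\,u(F(Z)),\\
\Psi_2&:\Delta_\beta\to\mathbb{C},&\Psi_2(W)&=v(G(W))+i\,u(W).
\end{align*}
By {\bf [B.3]} we have $v(Z)=\Re(Z-h_1/Z)+O(|Z|^{-2})$. Together with {\bf [F.2]}, this yields
\begin{align*}
\Psi_1(Re^{i\theta})&=\Big(R-\frac{h_1}R\Big)\cos\theta+i\Big(R+\frac{a_2-2h_2}{2R}\Big)\sin\theta+O(R^{-2}),\\
\Psi_2(Re^{i\theta})&=\Big(R+\frac{a_2-2h_1}{2R}\Big)\cos\theta+i\Big(R-\frac{h_2}R\Big)\sin\theta+O(R^{-2}).
\end{align*}
Therefore, for $j=1,2$,
\begin{equation}\label{modulus}
|\Psi_j(Re^{i\theta})|^2=R^2+\omega_j(\theta)+O(R^{-1}),
\end{equation}
where
\begin{align*}
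\omega_1(\theta)&=-2h_1\cos^2\theta+(a_2-2h_2)\sin^2\theta,\\
\omega_2(\theta)&=(a_2-2h_1)\cos^2\theta-2h_2\sin^2\theta.
\end{align*}
These have the same mean value:
\begin{equation}\label{mean}
\langle\omega_1\rangle=\langle\omega_2\rangle=\frac{a_2}2-h_1-h_2.
\end{equation}

\begin{definition} For $T^2>c_1^2+c_2^2$, define the following subsets of the disc $\{x+iy:x^2+y^2<T^2\}$:
\begin{align*}
B_0&=\{|x|>c_1,\ |y|>c_2\},\\
B_1&=\{|x|>c_1,\ |y|<c_2\},\\
B_2&=\{|x|<c_1,\ |y|>c_2\}.
\end{align*}
The \textbf{three regions} are the Borel sets
\[P_0=U\cap\Psi_1^{-1}(B_0),\qquad P_1=\Psi_1^{-1}(B_1),\qquad P_2=\Psi_2^{-1}(B_2).\]
\end{definition}

The set $B_1$ lies to the left and right of the rectangle $[-c_1,c_1]\times[-c_2,c_2]$, the set $B_2$ lies above and below it, and $B_0$ consists of the four corners. Hence
\begin{equation}\label{areas}
|B_0|+|B_1|+|B_2|=\pi T^2-4c_1c_2.
\end{equation}
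We reach $B_1$ using only $F$, and $B_2$ using only $G$. It is only over the corners that we need the two maps to be inverse to each other.

\begin{proposition}\label{Pprop} The three regions have the following properties:
\begin{enumerate}[{\bf [P.1]}]
\item $\Psi_1(P_0)=B_0$, $\Psi_1(P_1)=B_1$ and $\Psi_2(P_2)=B_2$;
\item the sets $P_0$, $P_1$ and $G(P_2)$ are pairwise disjoint;
\item the sets $F(P_0)$, $F(P_1)$ and $P_2$ are pairwise disjoint;
\item there is a constant $M$ such that, for all large $T$,
\begin{align*}
P_0\cup P_1\cup G(P_2)&\subset\Omega_T(\omega_1,M),\\
F(P_0)\cup F(P_1)\cup P_2&\subset\Omega_T(\omega_2,M).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof} {\bf [P.1]}: Here we use Lemma \ref{level} and {\bf [F.4]}. In each case we only need to show that every point of $B_j$ is attained.

Let $x+iy\in B_2$. Since $|y|>c_2$, there is a curve $\gamma$ in $\Delta_\beta$ on which $u=y$, with $\gamma(t)=t+iy+o(1)$. The continuous function $v(G(\gamma(t)))$ equals $t+o(1)$ as $t\to\pm\infty$, so it takes the value $x$. This gives a point of $P_2$ with image $x+iy$.

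Now let $x+iy\in B_0\cup B_1$, so that $|x|>c_1$. Take the curve $\gamma$ of Lemma \ref{level} for the barrier $u_1$ and the level $x$, and put $Z(t)=-i\gamma(-t)$. This is a curve in $\Delta_\alpha$ on which $v=x$, and $Z(t)=x+it+o(1)$. The continuous function
\[\eta(t)=u(F(Z(t)))\]
equals $t+o(1)$ as $t\to\pm\infty$. So the set of $t$ with $\eta(t)=y$ is non-empty and compact, and $\Psi_1(Z(t))=x+iy$ for each such $t$. This settles the case of $B_1$.

For $B_0$ we must choose $t$ so that $Z(t)\in U$. Suppose that $y>c_2$, and let $t_0$ be the largest solution of $\eta(t)=y$. Then $\eta(t)\ge y>c_2$ for all $t\ge t_0$. By {\bf [B.2]}, $F(Z(t))\in\Delta_\beta$ for all $t\ge t_0$. The set $\{Z(t):t\ge t_0\}$ is connected and unbounded, so it lies in $U$ by {\bf [F.4]}. Thus $Z(t_0)\in P_0$. If $y<-c_2$, we take the smallest solution $t_0$ and use the set $\{Z(t):t\le t_0\}$.

\medskip\noindent
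{\bf [P.2]}: The sets $P_0$ and $P_1$ are disjoint because $B_0$ and $B_1$ are. On both of them $|v|>c_1$, while $|v|<c_1$ on $G(P_2)$.

\medskip\noindent
{\bf [P.3]}: We have $|u|<c_2$ on $F(P_1)$, while $|u|>c_2$ on $F(P_0)$ and on $P_2$. To separate the last two sets we use the agreement set. If $W=F(Z)$ with $Z\in P_0$, then $G(W)=Z$, and so $|v(G(W))|>c_1$. Hence $W\notin P_2$.

\medskip\noindent
{\bf [P.4]}: Here we use {\bf [F.1]}, {\bf [F.3]} and (\ref{modulus}). Choose $R_0$ and $M$ so that, outside the circle of radius $R_0$, both identities of {\bf [F.3]} hold and the error in (\ref{modulus}) is at most $M/(2R)$ in absolute value. Let $T>2R_0$ be so large that both sets $\Omega_T(\omega_j,M)$ contain the closed disc of radius $T/2$. It then suffices to consider points $Re^{i\theta}$ with $R>T/2$.

Let $Z=Re^{i\theta}$ be such a point of $P_0\cup P_1\cup G(P_2)$. We claim that $|\Psi_1(Z)|<T$. This is clear if $Z\in P_0\cup P_1$. If $Z=G(W)$ with $W\in P_2$, then $G(W)=G(F(Z))$, so $W=F(Z)$ and $\Psi_1(Z)=\Psi_2(W)\in B_2$. This proves the claim, and (\ref{modulus}) gives
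\[R^2\le T^2-\omega_1(\theta)+\frac M{2R}\le T^2-\omega_1(\theta)+\frac MT.\]

Likewise, let $W=Re^{i\theta}$ be such a point of $F(P_0)\cup F(P_1)\cup P_2$. If $W=F(Z)$ with $Z\in P_0\cup P_1$, then $F(Z)=F(G(W))$, so $Z=G(W)$ and $\Psi_2(W)=\Psi_1(Z)$. Thus $|\Psi_2(W)|<T$ in every case, and the same estimate holds with $\omega_2$ in place of $\omega_1$.
\end{proof}

\subsection{From Barriers to Coefficient Bounds}

All of our estimates come from the following theorem.

\begin{theorem}\label{mainthm} Let $f\in\sigma(r,s)$. Let $u_1$ and $u_2$ be barriers of radii $r^{-1/2}$ and $s^{-1/2}$, with heights $c_1$ and $c_2$. Then
\[|a_2|\le\Cost(u_1)+\Cost(u_2)+\frac8\pi\,c_1c_2.\]
\end{theorem}

\begin{proof} After a rotation we may assume that $a_2\ge0$. By {\bf [P.1]}, {\bf [D.2]} and {\bf [D.1]} we have
\begin{align*}
2|B_0|&\le\Dir(v;P_0)+\Dir(u;F(P_0)),\\
2|B_1|&\le\Dir(v;P_1)+\Dir(u;F(P_1)),\\
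2|B_2|&\le\Dir(v;G(P_2))+\Dir(u;P_2).
\end{align*}
We add these inequalities, using (\ref{areas}) on the left and {\bf [P.2]}, {\bf [P.3]} and {\bf [P.4]} on the right. For large $T$ this gives
\[2\pi T^2-8c_1c_2\le\Dir\big(v;\Omega_T(\omega_1,M)\big)+\Dir\big(u;\Omega_T(\omega_2,M)\big).\]
Dividing by $\pi$, and applying Lemma \ref{truncation} and (\ref{mean}), we obtain
\begin{align*}
2T^2-\frac8\pi c_1c_2&\le2T^2+\Cost(u_1)-2h_1+\Cost(u_2)-2h_2-2\Big(\frac{a_2}2-h_1-h_2\Big)+o(1)\\
&=2T^2+\Cost(u_1)+\Cost(u_2)-a_2+o(1).
\end{align*}
It remains to cancel $2T^2$ and let $T\to\infty$.
\end{proof}

By Proposition \ref{profilebarrier}, the theorem can be restated in terms of profiles.

\begin{corollary}\label{profilecor} For every $f\in\sigma(r,s)$ and all profiles $p$ and $q$,
\[|a_2|\le\frac2r\,\Def(p)+\frac2s\,\Def(q)+\frac{8\,\|p\|\,\|q\|}{\pi\sqrt{rs}}.\]
In particular, every profile $p$ gives the bound
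\begin{equation}\label{functional}
A_2\le4\,\Def(p)+\frac8\pi\|p\|^2.
\end{equation}
\end{corollary}

\subsection{The Brannan--Clunie Conjecture}

A good profile should be close to $\sin t$ but have a lower maximum. One extra harmonic, chosen to flatten the top, is enough.

\begin{theorem}\label{BCthm} Every bi-univalent function satisfies
\[|a_2|\le\frac47+\frac{128}{49\pi}<\sqrt2.\]
\end{theorem}

\begin{proof} Take
\[p(t)=\frac{9\sin t+\sin3t}{14}=\frac27\big(3\sin t-\sin^3t\big).\]
The polynomial $3x-x^3$ increases from $-2$ to $2$ on $[-1,1]$, so $\|p\|=4/7$. The defect is $\Def(p)=(5/14)^2+3(1/14)^2=1/7$. The first inequality is therefore (\ref{functional}). Since $\pi>3.14$, the bound is less than $1.404$, whereas $\sqrt2>1.414$.
\end{proof}

\section{Elliptic Profiles}\label{ellipticsec}

In this section we minimize the right side of (\ref{functional}). The best profile is exactly constant on two opposite arcs of the circle, and belongs to a one-parameter family which we describe first.

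\subsection{The Profiles $p^m$}

For $0\le m\le1$, put $t_m=\arcsin\sqrt m$ and
\[\kappa(m)=\int_0^{t_m}\sqrt{m-\sin^2t}\;dt=m\int_0^{\pi/2}\frac{\cos^2\vartheta}{\sqrt{1-m\sin^2\vartheta}}\;d\vartheta.\]
The second form comes from the substitution $\sin t=\sqrt m\sin\vartheta$. Expanding its square root and integrating term by term gives
\begin{equation}\label{series}
\kappa(m)=\frac\pi4\,m\,S(m),\qquad S(m)=\sum_{n\ge0}d_nm^n,\qquad d_n=\frac1{(n+1)16^n}\binom{2n}n^2.
\end{equation}
The function $\kappa$ is continuous and strictly increasing, with $\kappa(0)=0$ and $\kappa(1)=1$.

Let $0<m<1$. All zeros of the polynomial $1+(4m-2)W^2+W^4$ lie on the unit circle. It therefore has a holomorphic square root $Q$ on $\mathbb{D}$ with $Q(0)=1$. This root is even, has real coefficients, and is continuous on the closed disc.

\begin{definition} For $0<m<1$, the \textbf{elliptic profile} $p^m$ is the profile determined by
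\[\Phi(W)=\int_0^W\frac{Q(\zeta)-1+\zeta^2}{2\zeta^2}\;d\zeta.\]
Its \textbf{density} is the function
\[\mu(t)=\operatorname{sgn}(\sin t)\sqrt{\max(\sin^2t-m,\,0)}.\]
\end{definition}

Since $Q(\zeta)=1+(2m-1)\zeta^2+\cdots$, the integrand is holomorphic on $\mathbb{D}$ and continuous on the closed disc. So $p^m$ is indeed a profile.

\begin{proposition}\label{Eprop} The elliptic profile $p=p^m$ has the following properties:
\begin{enumerate}[{\bf [E.1]}]
\item $p_1=m$;
\item $\|p\|=\kappa(m)$, and $p(t)\mu(t)=\kappa(m)|\mu(t)|$ for all $t$;
\item the Fourier series of $\mu$ is $(1-p_1)\sin t-\sum_{n\ge2}np_n\sin nt$;
\item $\int_0^{2\pi}|\mu(t)|\,dt=4\kappa(1-m)$;
\item $\Def(p)=1-m-\dfrac4\pi\,\kappa(m)\,\kappa(1-m)$.
\end{enumerate}
\end{proposition}

\begin{proof} We first compute boundary values. At $W=e^{it}$ we have
\begin{equation}\label{boundary}
W\Phi'(W)=\frac{Q(W)}{2W}+i\sin t,\qquad\Big(\frac{Q(W)}{2W}\Big)^2=m-\sin^2t.
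\end{equation}
The polynomial $Q^2$ is positive on the real and imaginary axes, so $Q(1)>0$ and $Q(i)>0$. By continuity,
\[\frac{Q(W)}{2W}=\begin{cases}\sqrt{m-\sin^2t}&\text{if }-t_m\le t\le t_m,\\[2pt]-i\sqrt{\sin^2t-m}&\text{if }t_m\le t\le\pi-t_m.\end{cases}\]
The values on the other half of the circle follow because $Q(W)/W$ is odd.

\medskip\noindent
{\bf [E.1]}: The expansion of $Q$ gives $\Phi'(0)=m$.

\medskip\noindent
{\bf [E.2]}: Here we use the real part of (\ref{boundary}), since $p'(t)=\Re(W\Phi'(W))$. As $p(0)=0$, the profile increases from $-\kappa(m)$ to $\kappa(m)$ on $[-t_m,t_m]$, and equals $\kappa(m)$ on $[t_m,\pi-t_m]$. Both claims now follow from $p(t+\pi)=-p(t)$.

\medskip\noindent
{\bf [E.3]}: Here we use the imaginary part, which is $\Im(W\Phi'(W))=\sin t-\mu(t)$. The left side has Fourier series $\sum_{n\ge1}np_n\sin nt$.

\medskip\noindent
{\bf [E.4]}: The integral equals $4\int_{t_m}^{\pi/2}\sqrt{\sin^2t-m}\,dt$. Replace $t$ by $\pi/2-t$.

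\medskip\noindent
{\bf [E.5]}: By {\bf [E.3]} and Parseval's identity,
\[\Def(p)=\frac1\pi\int_0^{2\pi}\big(\sin t-p(t)\big)\mu(t)\,dt=1-p_1-\frac1\pi\int_0^{2\pi}p(t)\mu(t)\,dt.\]
Now apply {\bf [E.1]}, {\bf [E.2]} and {\bf [E.4]}.
\end{proof}

\subsection{The Best Profile}

Since $\kappa$ is continuous and strictly increasing, there is exactly one $m_*\in(0,1)$ such that
\[\kappa(m_*)=2\kappa(1-m_*).\]

\begin{theorem}\label{bestthm} Every bi-univalent function satisfies
\[|a_2|\le4(1-m_*)<1.386.\]
\end{theorem}

\begin{proof} By {\bf [E.2]} and {\bf [E.5]},
\begin{equation}\label{value}
4\,\Def(p^m)+\frac8\pi\|p^m\|^2=4(1-m)+\frac8\pi\,\kappa(m)\big(\kappa(m)-2\kappa(1-m)\big).
\end{equation}
Taking $p=p^{m_*}$ in (\ref{functional}) gives the first inequality.

The second inequality says that $m_*>0.6535$. By (\ref{series}), we must check that
\[0.6535\,S(0.6535)<0.693\,S(0.3465).\]
The coefficients $d_n$ are positive and decreasing. For $m=0.6535$, the terms of $S(m)$ with $n\ge9$ therefore sum to at most $d_9m^9/(1-m)<0.000216$. Rounding the earlier terms upwards, we find
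\begin{align*}
S(0.6535)<{}&1+0.081688+0.020019+0.006814+0.002728\\
&+0.001204+0.000567+0.000280+0.000143+0.000216<1.11366.
\end{align*}
For $m=0.3465$ we keep the terms with $n\le6$ and round them downwards:
\begin{align*}
S(0.3465)>{}&1+0.043312+0.005627+0.001015\\
&+0.000215+0.000050+0.000012>1.05023.
\end{align*}
Finally, $0.6535\cdot1.11366<0.7278<0.693\cdot1.05023$.
\end{proof}

No other choice of profile in (\ref{functional}) does better.

\begin{proposition}\label{optimal} Every profile $q$ satisfies $4\,\Def(q)+\frac8\pi\|q\|^2\ge4(1-m_*)$.
\end{proposition}

\begin{proof} Write $p=p^{m_*}$. Expanding the squares in $\Def(q)$ about $p$, and using {\bf [E.3]}, gives
\[\Def(q)=\Def(p)-\frac2\pi\int_0^{2\pi}(q-p)\,\mu\,dt+\sum_{n\ge1}n(q_n-p_n)^2.\]
By {\bf [E.2]}, {\bf [E.4]} and the definition of $m_*$,
\[\int_0^{2\pi}(q-p)\,\mu\,dt\le4\kappa(1-m_*)\big(\|q\|-\|p\|\big)=2\|p\|\big(\|q\|-\|p\|\big)\le\|q\|^2-\|p\|^2.\]
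Hence $4\,\Def(q)+\frac8\pi\|q\|^2\ge4\,\Def(p)+\frac8\pi\|p\|^2$, and the right side is $4(1-m_*)$ by (\ref{value}).
\end{proof}

\subsection{The Third Coefficient and the Covering Radius}

Estimates for $\sigma$ which take Tan's bound as an input can now be improved. For instance, the bound $|a_3|\le2.427\ldots$ of \cite{otz} is obtained from Tan's bound by the argument given below.

\begin{corollary} If $f$ is bi-univalent, then $|a_3|<2.274$, and $f(\mathbb{D})$ contains the disc $|w|<0.295$.
\end{corollary}

\begin{proof} The area theorem \cite[Chapter~2]{duren} states that $\sum n|b_n|^2\le1$ whenever $Z+\sum b_nZ^{-n}$ is univalent on $\Delta_1$. For $F$ we have $b_1=-a_2/2$ and $b_3=3a_2^2/8-a_3/2$. Therefore
\[|a_3|\le\frac34|a_2|^2+\sqrt{\frac{4-|a_2|^2}3}.\]
The right side increases with $|a_2|$ on $[0,\sqrt2]$, and is less than $2.274$ at $1.386$.

If $f$ omits the value $w$, then $wf/(w-f)$ is univalent on $\mathbb{D}$ with second coefficient $a_2+1/w$. By {\sf (B)} we get $1/|w|<3.386$, and so $|w|>0.295$.
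\end{proof}

\section{Examples}\label{examplesec}

The following examples show how much room is left in our estimates. We begin with a case of equality.

\begin{example} Take $p=0$ and $q(t)=\sin t$ in Corollary \ref{profilecor}. Then $\Def(p)=1$, $\|p\|=0$ and $\Def(q)=0$, so the corollary reads $|a_2|\le2/r$. This is Bieberbach's theorem. The function $z/(1-z)^2$ belongs to $\sigma(1,1/4)$ and gives equality. In this case $\Psi_1(Z)=F(Z)=Z-1/Z$ is conformal, so nothing is lost in {\bf [D.2]}.
\end{example}

For the class $\sigma$ itself, there are three levels of examples.

\begin{example} The function $z/(1-z)$ is bi-univalent, with inverse $w/(1+w)$ and $a_2=1$. Its image is the half-plane $\Re w>-1/2$, so the inverse really has to be continued beyond $f(\mathbb{D})$. By the Schwarz lemma, this happens for every member of $\sigma$ except the identity.
\end{example}

\begin{example} Let $\varphi$ and $\psi$ be univalent on $\mathbb{D}$, with $\varphi(0)=\psi(0)=0$ and $\varphi'(0)=\psi'(0)$, and suppose that both images contain $\mathbb{D}$. Then $\varphi\circ\psi^{-1}$ is bi-univalent, with inverse $\psi\circ\varphi^{-1}$. These functions form the subclass on which Netanyahu \cite{netanyahu} showed the maximum of $|a_2|$ to be $4/3$. For them, $g(f(z))=z$ holds at every point of $\mathbb{D}$ where $|f(z)|<1$.
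\end{example}

\begin{example} Styer and Wright \cite{styerwright} showed that there are bi-univalent functions outside this subclass, and that some have $|a_2|>4/3$. Combining their result with Theorem \ref{bestthm}, we have
\[\frac43<A_2\le4(1-m_*)<1.386.\]
The ratio of the two ends is less than $1.04$.
\end{example}

The last example shows that the shape of the profile matters.

\begin{example} Among the profiles $c\sin t$, the right side of (\ref{functional}) is smallest for $c=\pi/(\pi+2)$. Its value there is $8/(\pi+2)=1.55\ldots$, which is weaker than Lewin's bound. So lowering the sine curve is not enough to reach the conjecture: its top must also be flattened.
\end{example}

\section{Conclusion}\label{conclusionsec}

The Brannan--Clunie inequality holds for all bi-univalent functions, and its constant is not sharp. The exact value of $A_2$ remains open, and we do not have a candidate for the extremal function.

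By Proposition \ref{optimal}, further progress cannot come from a better profile in (\ref{functional}). One possible source of loss is that a barrier is continuous across the whole circle. In Netanyahu's extremal configuration the relevant domains are slit along circular arcs, and a test function adapted to them could jump across the slits. Allowing such jumps for a general bi-univalent function would require some control of where its level curves cross the circle.

It would also be interesting to allow barriers with poles of higher order at infinity. For a single univalent function, this is the step which leads from the area theorem to the Grunsky inequalities. An analogue of Theorem \ref{mainthm} for such barriers could give estimates for the later coefficients which use the inverse directly, rather than only through $a_2$.

\end{document}
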